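# Locally conformally Kähler manifolds with a transversally Kähler foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Vaisman manifold carries a holomorphic foliation by curves with an exact transverse Kähler form. We prove a converse, assuming nothing about curvature or symmetry. A compact strict locally conformally Kähler manifold with a transversally Kähler foliation by curves is Vaisman unless its Lee class is basic. If the transverse Kähler form is exact and the dimension is at least three, the remaining manifolds are finitely covered by Oeljeklaus–Toma manifolds or are uniformized by $\mathbb H\times(\mathbb B^2)^{r-1}\times\mathbb C$. In odd dimensions the classification is complete up to finite covers.

## 1. Introduction

Much of the theory of Vaisman manifolds rests on one structure. If $\theta$ is the Lee form of a Vaisman metric in complex dimension $n$, then $-dJ\theta$ is exact, semipositive and of rank $n-1$, and its kernel is a holomorphic foliation [Va82]. Istrati [Is23] uses this form to give a sign to Vaisman manifolds with $c_1=0$, and to describe those of null and negative type. She asks what happens for general locally conformally Kähler (LCK) manifolds.

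This raises a more basic question: which LCK manifolds have such a foliation at all? Besides Vaisman manifolds, Inoue surfaces and Oeljeklaus–Toma manifolds with one complex place have one [OT05, OV11], and these admit no Vaisman metric. We show that there is at most one further type.

Let $X$ be a compact complex manifold of dimension $n\ge2$, and let $\eta$ be a closed semipositive $(1,1)$-form of rank $n-1$ at every point. Its kernel defines a foliation $\mathcal F$ by complex curves. When $\mathcal F$ is holomorphic, we call $\eta$ a *transverse Kähler form*. All LCK structures below are strict, meaning that the Lee form is not exact.

**Theorem A.** *Let $X$ be a compact LCK manifold with a transverse Kähler form. Then either the Lee class has a basic representative, or $\mathcal F$ is generated by a holomorphic vector field and $X$ admits a Vaisman metric.*

The main work concerns the first alternative. It starts from a statement that needs no special metric.

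**Proposition B.** *Let $X$ be a compact complex manifold of dimension $n\ge3$, and let $\eta$ be an exact semipositive $(1,1)$-form of rank $n-1$ everywhere. Then $\mathcal F$ is holomorphic, and every class in $H^{1,1}_{BC}(X,\mathbb R)$ has a smooth basic representative. Moreover, $T\mathcal F$ has a Hermitian metric for which all leaves are flat.*

**Theorem C.** *Let $X$ be a compact LCK manifold of dimension $n\ge 3$ carrying an exact semipositive $(1,1)$-form of rank $n-1$ everywhere. Then one of the following holds.*

1. *$X$ admits a Vaisman metric.*
2. *$X$ is finitely covered by an Oeljeklaus–Toma manifold with $n-1$ real places and one complex place.*
3. *$n=2r$, and the universal cover of $X$ is biholomorphic to $\mathbb H\times(\mathbb B^2)^{r-1}\times\mathbb C$. A finite index subgroup of $\pi_1(X)$ is an extension of $\mathbb Z^r$ by a two-step nilpotent group of rank $3r$.*

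Here $\mathbb H$ is the upper half-plane and $\mathbb B^2$ is the unit ball of $\mathbb C^2$.

**Corollary D.** *A compact LCK manifold of odd dimension $n\geq3$ carries an exact transverse Kähler form if and only if it admits a Vaisman metric or is finitely covered by an Oeljeklaus–Toma manifold with one complex place.*

Theorem C applies when $-dJ\theta$ is semipositive of rank $n-1$. It also applies when $c_1(X)=0$ and $\pm c_1^{BC}(X)$ contains such a form, which is how a sign is defined in [Is23].

For $n=2$ the classification is contained in the work of Chiose–Toma [CT13] and Brunella [Br13] on surfaces of Kähler rank one. In higher dimensions, earlier classification results assume a solvmanifold structure [Ka25, BO25], a special splitting of the Kähler cover [MMP17], or algebraic dimension $n-1$ [OVV26]. Transversally Kähler foliations with negative transverse Ricci curvature are studied in [To09, CT23].

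The proof of Theorem C has three steps. First, Proposition B and a theorem of Carrière show that the leaf closures are modelled on nilmanifolds. Next, we complexify the central transverse Killing fields. Their flows blow up in finite time, and the blow-up times define plurisuperharmonic functions. An integration by parts then bounds $\dim X$ sharply in terms of the leaf closures. Finally, equality in this bound makes the space of leaf closures a compact Hessian orbifold, to which theorems of Koszul and Vey apply.

Several ideas are borrowed. Lemma 2.1 follows the curvature computation of Bedford–Burns [BB79]. The bound in Section 5 is of the kind that relates the Diederich–Fornæss exponent to the Levi rank [AB15, FS16]. Galois conjugates are used as in [OT05, MMP17].

Some questions are not settled here. We do not treat forms whose rank drops, nor non-exact forms when the Lee class is basic. In case (3), we do not determine the action of $\pi_1(X)$ on the last coordinate or discuss existence.

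Section 2 proves Proposition B and Section 3 proves Theorem A. Sections 4–6 prove Theorem C. Section 7 contains examples and the proof of Corollary D.

### Convention/Notation

Manifolds are connected, $\nu=n-1$, and $dd^c=2i\partial\bar\partial$. We write $\tilde X$ for the universal cover and $\Gamma=\pi_1(X)$. An LCK form satisfies $d\Omega=\theta\wedge\Omega$. On $\tilde X$ we write $\theta=-d\psi$. Then $\omega=e^{\psi}\Omega$ is Kähler, and $\gamma^*\omega=\chi(\gamma)\omega$ for a non-trivial character $\chi:\Gamma\to\mathbb R_{>0}$. We put $\omega_0=-dJ\theta=dd^c\psi$.

## 2. Transversally Kähler foliations

Let $\eta$ be closed and semipositive of rank $\nu$ everywhere, and put $Q=TX/T\mathcal F$.

**Lemma 2.1.** *If $\eta$ is exact, then $\mathcal F$ is holomorphic.*

*Proof.* The Bott connection makes $Q^*$ a flat symplectic bundle along each leaf $F$. Its $(1,0)$-part is the conormal bundle of $F$, and this is a holomorphic subbundle of the flat bundle $Q^*\otimes\mathbb C|_F$. Indeed, let $a$ be a local holomorphic $1$-form on $X$ restricting to zero on $F$. Its Bott derivative along a $(0,1)$-vector $\bar v$ tangent to $F$ is $\iota_{\bar v}da=0$.

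In a flat symplectic frame, the complex structure of $Q|_F$ is therefore a holomorphic map $Z$ to the Siegel upper half-space. The Chern curvature of $\det Q^{*1,0}|_F$ is $-i\partial\bar\partial\log\det\operatorname{Im}Z$. It is non-negative and vanishes only where $dZ=0$.

Extend the leafwise Chern connections to a unitary connection over $X$, with curvature $c$. Exactness gives $\int_Xc\wedge\eta^\nu=0$, so $Z$ is constant on every leaf. Hence $J$ descends to the local leaf spaces, and $\mathcal F$ is holomorphic. ∎

From now on $\eta$ is a transverse Kähler form. Identify $Q$ with a $J$-invariant complement of $T\mathcal F$. Fix a Hermitian metric that makes this splitting orthogonal and equals $\eta$ on $Q$. It is bundle-like. We use the following facts on Riemannian foliations; for (F1)–(F4) see [Mo88].

- **(F1)** Horizontal paths can be slid along leaves without changing their length. So any two leaves in $\tilde X$ are at finite Hausdorff distance, and the distance to a closed union of leaves is constant along each leaf.
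- **(F2)** $\mathcal F$ lifts to the unitary frame bundle $\hat X$ of $Q$. The closures of the lifted leaves are the fibres of a smooth fibration. Each fibre $S$ carries a Lie foliation with dense leaves, modelled on a Lie algebra $\mathfrak g$.
- **(F3)** On $\tilde X$, the algebra $\mathfrak g$ consists of transverse Killing fields and is normalized by $\Gamma$. These fields preserve every basic tensor of $X$. Together with $T\mathcal F$, they span the tangent spaces of the leaf closures of $X$.
- **(F4)** The $L^2$-projection $P$ onto basic functions is given by averaging over the fibres $S$. In particular it preserves each Sobolev space.
- **(F5)** [EH86, El90] Either all basic forms of degree $2\nu$ are exact, or each of them equals $c\,\eta^\nu+dd^cg\wedge\eta^{\nu-1}$ with $c$ constant and $g$ basic.

**Lemma 2.2.** *Let $\alpha$ be a closed real $(1,1)$-form such that*
$$\int_X\alpha^2\wedge\eta^{\nu-1}=0,\qquad \int_Xb\,\alpha\wedge\eta^\nu=0\quad\text{for all smooth basic functions }b.$$
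*Then $\alpha+dd^cf$ is basic for some smooth function $f$.*

*Proof.* For a $(1,1)$-form $a$, let $a_v$ and $a_h$ be its traces on $T\mathcal F$ and on $Q$, and let $a_m$ be its mixed component. Every $a=\alpha+dd^cf$ satisfies the same hypotheses as $\alpha$. They read
$$\int_X\big(a_va_h-|a_m|^2\big)=0,\qquad Pa_v=0 .$$

For $0<\varepsilon\le1$, the maximum principle gives a unique smooth solution $f=f_\varepsilon$ of the elliptic equation
$$a_v+\varepsilon(a_h-f)=0 .$$
It satisfies $Pa_h=Pf$ and $\|a_m\|^2+\varepsilon\|a_h\|^2=\varepsilon\int fa_h$, with $L^2$ norms. Therefore
$$\|a_h\|\le\|f\|,\qquad\|a_m\|\le\sqrt\varepsilon\,\|f\|,\qquad\|a_v\|\le2\varepsilon\|f\|.$$
Elliptic estimates give $\|f\|_{W^{2,2}}\le C(1+\|f\|)$, uniformly in $\varepsilon$.

Suppose that $\|f_\varepsilon\|$ stays bounded along a sequence $\varepsilon\to0$. A weak limit $f$ has $a_v=a_m=0$. The closed form $a$ is then basic, so $a_h=Pa_h=Pf$. Thus $\operatorname{tr}(\alpha+dd^cf)=Pf$, and $f$ is smooth by (F4) and elliptic regularity.

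Otherwise a subsequence of $f_\varepsilon/\|f_\varepsilon\|$ converges to some $g$ with $\|g\|=1$. The same argument shows that $g$ is smooth, that $dd^cg$ is basic, and that $\operatorname{tr}dd^cg=Pg$. Now
$$0=\int_X dd^c(g^2)\wedge\eta^\nu=2\int_Xdg\wedge d^cg\wedge\eta^\nu,$$
so $g$ is basic. Then $\operatorname{tr}dd^cg=g$, and the maximum principle gives $g=0$, a contradiction. ∎

*Proof of Proposition B.* Holomorphicity is Lemma 2.1. Since $\nu\ge2$, the form $\eta^{\nu-1}$ is exact, and by (F5) so is every $b\,\eta^\nu$. Hence Lemma 2.2 applies to every closed real $(1,1)$-form.

In particular $T\mathcal F$ has a Hermitian metric with basic curvature. In foliated coordinates $(x,z)$, the function $\log|\partial_z|^2$ is then the sum of a pluriharmonic function and a function of $x$. After changing $z$, it depends only on $x$. So the leaves are flat. ∎

Two coordinates $z$ with this property are related by
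$$z'=a(x)z+b(x),\tag{2.1}$$
with $a$ and $b$ holomorphic.

## 3. The Lee class

*Proof of Theorem A.* The form $\omega_0$ is exact, so Lemma 2.2 applies to it. After a conformal change we may assume that $\omega_0$ is basic. Then $s=\partial\psi|_{T\mathcal F}$ is a holomorphic section of $T^*\mathcal F$. If $s=0$, the Lee form is basic. Assume $s\ne0$.

We claim that $\eta^\nu$ is exact. This is clear in the first case of (F5). In the second, a conformal change by a basic function gives $\omega_0\wedge\eta^{\nu-1}=c\,\eta^\nu$. Stokes' theorem yields
$$\int_X\omega_0\wedge\eta^{\nu-1}\wedge\Omega=\int_X\theta\wedge J\theta\wedge\eta^{\nu-1}\wedge\Omega>0 .$$
So $c\ne0$, which proves the claim.

It follows that $\eta^\nu$ has integral zero over the zero divisor $D$ of $s$. Hence $D$ is a union of leaves. Suppose that $D$ is not empty. On a leaf of $\tilde X$ lying over $D$, the function $\psi$ is constant. Any other leaf stays at positive distance from $D$ by (F1). On such a leaf $|s|^2$ is a complete flat metric, and $\psi$ is a non-constant affine function, so it is unbounded. This contradicts (F1), because $\psi$ is Lipschitz.

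Thus there is a holomorphic vector field $Y$ generating $\mathcal F$ with $Y\psi=1$. Its real and imaginary parts preserve $\eta$ and $\theta$, hence also the Hermitian form $\eta+\theta\wedge J\theta$. The closure of their flows is a compact torus whose Lie algebra contains a complex line. By [Is19, Theorem 1], a compact LCK manifold with such a torus of biholomorphisms admits a Vaisman metric. ∎

**For Sections 4–6, we assume that $n\ge3$, that $\eta$ is exact and that $\theta$ is basic.** We must reach case (2) or (3) of Theorem C, and we may pass to finite covers.

**Lemma 3.1.** *There is a basic $1$-form $\lambda$ with $\eta=d\lambda$.*

*Proof.* Take the bundle-like metric that agrees with $\Omega$ on $T\mathcal F$, with $Q$ the $\Omega$-orthogonal complement. Its mean curvature form is $-\theta$, which is basic. The $L^2$ product of basic forms is $\int a\wedge\bar*b\wedge\Omega$, where $\bar*$ is the transverse Hodge star.

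By the basic Hodge theorem [KT87], $\eta=d\lambda+\eta'$, with $\lambda$ basic and $\eta'$ orthogonal to all differentials of basic forms. For $\tau=\bar*\eta'$, this orthogonality means $d\tau+\theta\wedge\tau=0$. So $\tau\wedge\Omega$ is closed on $X$. Since $\eta$ is exact, $\|\eta'\|^2=\int\eta\wedge\tau\wedge\Omega=0$. ∎

## 4. The leaf closures

Fix a fibre $S\subset\hat X$ and put $\Gamma_0=\pi_1(S)$. Let $G$ be the simply connected group with Lie algebra $\mathfrak g$, and let $\mathfrak z$ be the centre of $\mathfrak g$.

The leaves in $S$ are complete and flat, so they have polynomial growth. By Carrière's theorem [Ca88], $\mathfrak g$ is nilpotent. The developing map $\tilde S\to G$ is a fibration, equivariant under a homomorphism $h:\Gamma_0\to G$ with dense image. Since $G$ is contractible, the fibres are the universal covers of the leaves. Hence $S$ is aspherical, and $\ker h$ is the fundamental group of a leaf.

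The fundamental groups of the fibres form a $U(\nu)$-equivariant local system on $\hat X$. So $\Gamma$ acts on $\Gamma_0$ by automorphisms, compatibly with its action on $\mathfrak g$. If $\ker h=\mathbb Z^2$, then $S$ is a torus. If $\ker h=\mathbb Z$, we pass to a double cover to make it central.

In every case $\Gamma_0$ is torsion-free and nilpotent, of rank $\dim S=\dim\mathfrak g+2$. Let $\mathfrak n$ be its real Malcev algebra, on which $\Gamma$ acts preserving a lattice. The map $h$ gives an equivariant exact sequence
$$0\to V\to\mathfrak n\to\mathfrak g\to0,\qquad\dim V=2 .$$
Since $h(\Gamma_0)$ is dense, $V$ lies in no proper rational ideal. Therefore
$$\mathfrak n_{\mathbb C}=\sum_{\varsigma\in\operatorname{Aut}(\mathbb C)}\varsigma(V_{\mathbb C}).\tag{4.1}$$
Each summand is an ideal and is $\Gamma$-invariant. For an invariant subquotient $E$, we write $\delta_E(\gamma)=|\det(\gamma|_E)|$.

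**Lemma 4.1.** *The form $\omega$ defines a class $[w]\in H^2(S,\mathbb R)=H^2(\mathfrak n)$ with $w|_V\ne0$ and $\gamma^*[w]=\chi(\gamma)[w]$. In particular $\delta_{\mathfrak g}=\chi^{-1}$.*

*Proof.* Invariant forms $\tau$ of degree $\dim\mathfrak g-1$ on $G$ are closed, and they define basic forms on $S$. Stokes' theorem gives $\int_S\theta\wedge\tau\wedge\Omega=0$. The form $\theta\wedge\tau$ is a constant multiple of the transverse volume form $\mathrm{vol}_{\mathfrak g}$, so it vanishes. Hence $\theta|_S=0$, and $\omega$ restricts to a closed form on $S$.

Nomizu's theorem identifies $H^*(S)$ with $H^*(\mathfrak n)$. Since $\int_S\omega\wedge\mathrm{vol}_{\mathfrak g}\neq0$, we have $w|_V\ne0$. The class is equivariant because $\omega$ is closed and $\gamma^*\omega=\chi(\gamma)\omega$. As $V$ is abelian, $w|_V$ depends only on $[w]$, so $\delta_V=\chi$. Finally $\delta_{\mathfrak n}=1$. ∎

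Since $\chi\ne1$, we have $\mathfrak g\neq0$. Put $k=\dim\mathfrak z>0$.

**Lemma 4.2.** *We have $\dim\mathfrak g=k+2p$ for an integer $p\geq0$. There are non-zero invariant subspaces $\mathfrak a_1,\dots,\mathfrak a_p\subset\mathfrak z$, not necessarily distinct, such that*
$$\delta_{\mathfrak g}=\delta_{\mathfrak z}\prod_{j=1}^p\delta_{\mathfrak a_j}^{1/\dim\mathfrak a_j}.$$

*Proof.* If $V$ is central, then $\mathfrak n$ is abelian by (4.1), and $p=0$.

Otherwise $[\mathfrak n,V]$ is a central line. We complexify throughout. Let $L_1=[\mathfrak n,V],L_2,\dots$ be the distinct conjugates of this line. Let $\mathfrak h_i$ be the sum of those $\varsigma V$ for which $\varsigma L_1=L_i$. Then $[\mathfrak n,\mathfrak h_i]=L_i$. For $i\ne j$ we get $[\mathfrak h_i,\mathfrak h_j]\subset L_i\cap L_j=0$.

Let $Z$ be the centre of $\mathfrak n$, and let $E_i$ be the image of $\mathfrak h_i$ in $\mathfrak n/Z$. The bracket is a non-degenerate $L_i$-valued skew form on $E_i$. Hence
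$$\mathfrak n/Z=E_1\oplus\dots\oplus E_r,$$
where the $E_i$ all have the same dimension $2e$, and $\delta_{E_i}=\delta_{L_i}^e$.

Since $V\cap Z=L_1$, we obtain
$$\mathfrak z=(Z+\mathfrak h_1)/V,\qquad \mathfrak g/\mathfrak z=E_2\oplus\dots\oplus E_r .$$
For $i\ge2$, the line $L_i$ injects into $\mathfrak z_{\mathbb C}$. The real and imaginary parts of its elements span an invariant subspace $\mathfrak a$ with $\delta_{\mathfrak a}^{1/\dim\mathfrak a}=\delta_{L_i}$. Take each of these subspaces $e$ times. ∎

## 5. Plurisuperharmonic functions

View elements of $\mathfrak g$ as horizontal vector fields on $\tilde X$. By (F3) they are transversally holomorphic and preserve $\lambda$. Put $m_\xi=-\lambda(\xi)$. Then
$$dm_\xi=\iota_\xi\eta,\qquad|m_\xi|\le C|\xi|,\qquad\eta(\xi,\xi')=\lambda([\xi,\xi']).\tag{5.1}$$

**Lemma 5.1.** *Let $\mathfrak a\subset\mathfrak z$ be an invariant subspace of dimension $l>0$. There is a basic plurisuperharmonic function $H_{\mathfrak a}:\tilde X\to(0,\infty]$, not identically $\infty$, such that*
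$$H_{\mathfrak a}\circ\gamma=\delta_{\mathfrak a}(\gamma)^{1/l}H_{\mathfrak a}.$$
*It is infinite wherever a non-zero element of $\mathfrak a$ vanishes, and locally bounded elsewhere.*

*Proof. Step 1: blow-up times.* Let $t(x,\xi)\in(0,\infty]$ be the forward existence time of the trajectory of $J\xi$ through $x$. It is lower semicontinuous, and it is basic by (F1). Along the trajectory, (5.1) gives
$$m_\xi'=|\xi|^2\ge m_\xi^2/C^2 .$$
Once $m_\xi>0$, the trajectory therefore ends within time $C^2/m_\xi$. Conversely, a trajectory that ends in finite time has infinite length, so $m_\xi\to+\infty$ by the Cauchy–Schwarz inequality.

These two facts show that $t$ is continuous. They also show that $\min(t(x,\xi),t(x,-\xi))<\infty$ whenever $\xi(x)\ne0$. Put
$$B_x=\{\xi\in\mathfrak a:\ t(x,\xi)>1,\ t(x,-\xi)>1\}.$$

*Step 2: pseudoconvexity.* Let $U$ be a ball in a holomorphic transversal, and put
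$$\mathcal D=\{(x,\zeta)\in U\times\mathfrak a_{\mathbb C}:\ \operatorname{Im}\zeta\in B_x\}.$$
Since $t$ is continuous and homogeneous of degree $-1$ in $\xi$, the domain $\mathcal D$ is the interior of its closure.

Define $e_\pm:\mathcal D\to\tilde X$ by following $\pm J\operatorname{Im}\zeta$ and then $\pm\operatorname{Re}\zeta$, each for unit time. The second flow is complete, since a Killing field has constant length along its own trajectories. The fields in $\mathfrak a+J\mathfrak a$ commute and are holomorphic on local leaf spaces, so $e_\pm$ are transversally holomorphic. Add $e_+^*\eta+e_-^*\eta$ to a complete Kähler form on $U\times\mathfrak a_{\mathbb C}$.

We claim that the resulting Kähler metric on $\mathcal D$ is complete. A path of finite length converges to some $(x_0,\zeta_0)\in U\times\mathfrak a_{\mathbb C}$, and its images under $e_\pm$ have finite transverse length. The norms $|\xi|+|\nabla\xi|$ on $\mathfrak g$ are basic and equivariant. By compactness of $X$, they change at most by a factor $e^{C\ell}$ along a path of transverse length $\ell$. So $m_{\pm\operatorname{Im}\zeta}\circ e_\pm$ stays bounded along the path. If $t(x_0,\pm\operatorname{Im}\zeta_0)\le1$ for one of the signs, Step 1 would make it unbounded. Hence $(x_0,\zeta_0)\in\mathcal D$.

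A complete Kähler domain in $\mathbb C^N$ which is the interior of its closure is pseudoconvex [DP81]. So $\mathcal D$ is pseudoconvex.

*Step 3: the function.* For $\mu\in\mathfrak a^*$, put $s_\mu(x)=\sup_{B_x}\mu$. The fibres of $\mathcal D$ are connected tubes. By Kiselman's minimum principle [Ki78], $s_\mu$ is plurisuperharmonic or identically $\infty$. Fix a volume element on $\mathfrak a$, and let $H_{\mathfrak a}$ be the lower semicontinuous regularization of
$$\inf\Big\{\tfrac1l\,(s_{\mu_1}+\dots+s_{\mu_l}):\ |\det(\mu_1,\dots,\mu_l)|=1\Big\}.$$
It is basic, and it is equivariant because $B_{\gamma x}=\gamma B_x$.

Since $\operatorname{vol}B_x\le2^l\prod s_{\mu_i}(x)$, we have $H_{\mathfrak a}\ge\frac12(\operatorname{vol}B_x)^{1/l}>0$. If a non-zero $\xi\in\mathfrak a$ vanishes at $x$, then $B_x$ is a convex open set containing a line, so $H_{\mathfrak a}(x)=\infty$. Convexity holds because $B_x$ is the base of a pseudoconvex tube.

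Near any other point, Step 1 bounds $B_x$ uniformly. Such points exist, because the principal isotropy of an abelian algebra of Killing fields is trivial. Hence $H_{\mathfrak a}$ is plurisuperharmonic and not identically $\infty$. ∎

**Proposition 5.2.** *No non-zero element of $\mathfrak g$ vanishes anywhere.*

*Proof.* Suppose that one vanishes at $x$, and take $S$ through a frame at $x$. The stabilizer of $S$ in $U(\nu)$ then contains a circle. Its orbit defines a central element $\ell\in\Gamma_0$, and $\log h(\ell)$ is a non-zero element of $\mathfrak g$ vanishing at $x$.

The circle acts on $S$, preserving the projection to $X$. So $\omega$ pulls back, under the action map $S^1\times S\to S$, to a form on the second factor. By asphericity and Nomizu's theorem, this gives $\iota_{\log\ell}w=0$.

Let $\mathfrak k\subset\mathfrak n$ be the span of the $\Gamma$-orbit of $\log\ell$. It is central and rational, so $\delta_{\mathfrak k}=1$. By Lemma 4.1, $\iota_{\mathfrak k}w=0$, hence $\mathfrak k\cap V=0$. The image $\mathfrak a$ of $\mathfrak k$ in $\mathfrak z$ therefore has $\delta_{\mathfrak a}=1$.

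Then $H_{\mathfrak a}$ descends to a plurisuperharmonic function on the compact manifold $X$, so it is constant. But it is infinite at $x$ and finite at some other point. ∎

**Proposition 5.3.** *At every point, $Q=\mathfrak g\oplus J\mathfrak z$.*

*Proof.* By (5.1), $J\mathfrak z$ is orthogonal to $\mathfrak g$. So Proposition 5.2 gives $2\nu\ge\dim\mathfrak g+k=2\kappa$, where $\kappa=k+p$. We prove that $\nu\le\kappa$.

With the subspaces of Lemma 4.2, put
$$H=\Big(H_{\mathfrak z}^k\prod_{j=1}^pH_{\mathfrak a_j}\Big)^{1/\kappa},\qquad u=-\kappa\log H,\qquad\beta=dd^cu .$$
As a geometric mean, $H$ is plurisuperharmonic. So $u$ is basic, locally bounded and plurisubharmonic. Lemmas 4.1 and 4.2 give $u\circ\gamma=u+\log\chi(\gamma)$. Hence $\beta$ and $e^{-u}\omega$ descend to $X$.

All products below are Bedford–Taylor products on local leaf spaces [BT82]. The positivity of $dd^c(-H)$ and of its $\nu$-th power gives
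$$du\wedge d^cu\le\kappa\beta,\qquad\nu\,du\wedge d^cu\wedge\beta^{\nu-1}\le\kappa\,\beta^\nu.\tag{5.2}$$

Let $j\le\nu$ be maximal with $\beta^j\ne0$, and suppose that $j<\nu$. The first inequality in (5.2) gives $du\wedge d^cu\wedge\beta^j=0$, hence $du\wedge\beta^j=0$. So the current
$$e^{-u}\beta^j\wedge\eta^{\nu-j-1}\wedge\omega$$
on $X$ is closed. Its pairing with $\eta$ is positive, although $\eta$ is exact. This contradiction shows that $\beta^\nu\ne0$.

Apply Stokes' theorem to $e^{-u}d^cu\wedge\beta^{\nu-1}\wedge\omega$, and use the second inequality in (5.2):
$$0<\int_Xe^{-u}\beta^\nu\wedge\omega=\int_Xe^{-u}du\wedge d^cu\wedge\beta^{\nu-1}\wedge\omega\le\frac\kappa\nu\int_Xe^{-u}\beta^\nu\wedge\omega .$$
Thus $\nu\le\kappa$. ∎

## 6. Uniformization

### 6.1. The space of leaves

The Lie algebra $\mathfrak g\oplus J\mathfrak z$, in which $J\mathfrak z$ is central, trivializes $Q$ on $\tilde X$. It defines a developing submersion $\tilde X\to G\times\mathfrak z$. The second component $y$ satisfies $dy(\mathfrak g)=0$ and $dy(J\xi)=\xi$, and $\Gamma$ acts on it affinely.

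All leaf closures in $X$ have the same dimension, so they form a compact orbifold $W$. The map $y$ gives $W$ an affine structure. Its universal cover $\tilde W$ is therefore a manifold, and $\tilde X\to\tilde W$ is a fibration with connected fibres.

For a basis $(e_j)$ of $\mathfrak z$, the $1$-form $\alpha=\sum m_{e_j}dy_j$ descends to $W$. By (5.1), its covariant derivative is the positive definite form $\eta(\xi,J\xi')$ on $\mathfrak z$. We use two classical theorems.

- **Koszul [Ko65].** Let a simply connected affine manifold carry a closed $1$-form $\alpha$ with $\nabla\alpha>0$, invariant under a cocompact group of affine automorphisms. Then it is a convex open set containing no line.
- **Vey [Ve70].** If a discrete affine group acts properly and cocompactly on such a set, then the set is a cone and the linear action is semisimple.

Thus $\tilde W$ is a convex cone $C\subset\mathfrak z$ containing no line.

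**Lemma 6.1.** *The cone $C$ is simplicial.*

*Proof.* An endomorphism of $\mathfrak z$ commuting with $\Gamma$ defines a vector field on the compact orbifold $W$, so its flow preserves $C$. Applying this to the projections onto irreducible summands shows that $C$ is a product of cones in these summands.

No summand has an invariant complex structure, since its flow would send the corresponding cone to its opposite. So the summands are absolutely irreducible. By (4.1) they have dimension at most two. ∎

After a finite cover, $C=\mathbb R_{>0}^k$ and $\Gamma$ acts on it through positive characters $\sigma_1,\dots,\sigma_k$. The image is a lattice in $\mathbb R_{>0}^k$, so **the $\sigma_j$ are multiplicatively independent**.

Now $X$ is a fibre bundle over the torus $W$, and its fibres are finitely covered by $S$. So $\Gamma$ is virtually polycyclic. After a further finite cover we have
$$1\to\Gamma_0\to\Gamma\to\mathbb Z^k\to1.\tag{6.1}$$

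The fibres of $y$ are connected, and they are swept out by the leaves and by $\mathfrak g$. Hence the transverse Kähler structure descends to a $G$-invariant one on $D=G\times C$. The map $\tilde X\to D$ is a Riemannian submersion from a complete manifold, so it is a fibre bundle.

Since $D$ is contractible, the fibres are simply connected leaves, that is, copies of $\mathbb C$. By (2.1), $\tilde X\to D$ is a holomorphic affine bundle. We will see that $D$ is a product of half-planes and balls. The bundle is therefore trivial:
$$\tilde X\cong D\times\mathbb C .$$

### 6.2. The case where $V$ is not central

We use the notation from the proof of Lemma 4.2. Let $I$ be the set of $j$ such that $\sigma_j$ occurs in $Z/L_1\subset\mathfrak z$. Since $Z$ is rational,
$$\delta_{L_1}=\prod_{j\in I}\sigma_j^{-1}.$$

The characters of $E_1$ are the character of $V/L_1$ and the $\sigma_j$ with $j\notin I$. The skew form groups them into $e$ pairs, each with product equal to the character of $L_1$. A pair consisting of two of the $\sigma_j$ would contradict independence. Hence $e=1$, and exactly one index lies outside $I$.

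The characters of $Z$ are distinct, so the $L_i$ are independent eigenlines. Their sum is rational, so $\prod_i\delta_{L_i}=1$. By independence, $L_2,\dots,L_r$ map precisely onto the coordinate axes indexed by $I$. We number these axes $2,\dots,r$. Thus
$$k=r,\qquad p=r-1,\qquad n=\nu+1=2r,\qquad\dim\mathfrak n=3r .$$
With (6.1), this gives the statement on $\pi_1(X)$ in Theorem C(3).

The fields in $\mathfrak g\oplus J\mathfrak z$ are holomorphic, so the complex structure of $D$ extends to an invariant one on the group $G\times\mathfrak z$. This group is a holomorphic principal $\mathfrak z_{\mathbb C}$-bundle over the complex vector space $E=\mathfrak g/\mathfrak z$, and the bundle is trivial.

In coordinates $(w,\zeta)\in\mathfrak z_{\mathbb C}\times E$ we have $y=\operatorname{Im}w-q(\zeta)$. The form $dd^cq$ is translation invariant, and up to sign it is the bracket $\Lambda^2E\to\mathfrak z$. After changing the trivialization, $q$ is a Hermitian form.

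The kernels of the components of $q$ are complex subspaces, so the real planes underlying $E_2,\dots,E_r$ are complex lines. In suitable coordinates, $q_1=0$ and $q_j=\pm|\zeta_j|^2$ for $j\geq2$. The function of Lemma 5.1 for the $j$-th axis is a constant multiple of $y_j$. So $y_j$ is plurisuperharmonic, and the signs are positive. Therefore
$$D=\{\operatorname{Im}w_1>0,\ \operatorname{Im}w_j>|\zeta_j|^2\text{ for }2\le j\le r\}\cong\mathbb H\times(\mathbb B^2)^{r-1}.$$
This is case (3).

### 6.3. The case where $V$ is central

Here $k=\nu$ and $D=\mathbb H^\nu$. The group $\Gamma_0\cong\mathbb Z^{\nu+2}$ acts on $D$ by a dense group of real translations. Write
$$\gamma(w,z)=(\gamma w,\ a_\gamma(w)z+b_\gamma(w)).$$

The characters of $\Gamma$ on $\mathfrak n_{\mathbb C}$ are the $\sigma_j$ and two characters on $V_{\mathbb C}$. They split into Galois orbits, each with product $\pm1$. By independence, each orbit contains a character of $V_{\mathbb C}$, so there are at most two orbits.

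If an orbit were repeated, it would contain all the $\sigma_j$ and have $(\nu+2)/2$ elements. This forces $\nu=2$ and $\sigma_1\sigma_2=1$, which is impossible. So the characters are distinct, and $V$ is defined over $\overline{\mathbb Q}$.

*The $a_\gamma$ can be made constant.* Let $A(w)|dz|^2$ be the flat metric on the leaves. The form
$$dd^c\log A=i\sum c_{jl}\,dw_j\wedge d\bar w_l$$
is invariant under $\Gamma$, hence under all real translations. Closedness makes $\operatorname{Im}c_{jl}$ constant. It then vanishes, because $\sigma_j\sigma_l\neq1$.

So $\log A$ is the sum of a function of $y$ and a pluriharmonic function. We absorb the latter by rescaling $z$. Now $\log|a_\gamma|$ is a pluriharmonic function of $y$, so it is affine. Its linear part is a cocycle of $\mathbb Z^\nu$ with values in $\mathfrak z^*$. This cocycle is a coboundary, since no $\sigma_j$ is trivial. A further rescaling makes each $a_\gamma$ constant.

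The character $a$ is trivial on $[\Gamma,\Gamma_0]$. It is also trivial on $\ker h$, which acts freely on each fibre $\mathbb C$. These two subgroups generate a subgroup of finite index in $\Gamma_0$. After a finite cover, $a=1$ on $\Gamma_0$.

*The $b_\ell$ can be made constant for $\ell\in\Gamma_0$.* Write $\Gamma_0=\Gamma_1\oplus\mathbb Z\ell_1\oplus\mathbb Z\ell_2$, where $h(\Gamma_1)$ is a lattice in $\mathbb R^\nu$. Since $D/\Gamma_1$ is Stein, a change $z\mapsto z+c(w)$ gives $b=0$ on $\Gamma_1$.

The functions $b_{\ell_1}$ and $b_{\ell_2}$ are then $\Gamma_1$-periodic. Let $b_{i,\xi}$ be their Fourier coefficients, with $\xi$ in the dual lattice, and put $\epsilon_i(\xi)=e^{2\pi\sqrt{-1}\langle\xi,h(\ell_i)\rangle}-1$. Commutativity gives
$$\epsilon_1(\xi)\,b_{2,\xi}=\epsilon_2(\xi)\,b_{1,\xi}.$$

For $\xi\ne0$, the $\epsilon_i(\xi)$ do not both vanish, by density. The coordinates of $h(\ell_i)$ in a basis of $h(\Gamma_1)$ are algebraic. Liouville's inequality therefore gives $\max_i|\epsilon_i(\xi)|\ge c|\xi|^{-N}$ for some $c,N>0$. So the series with coefficients $b_{i,\xi}/\epsilon_i(\xi)$, for $\xi\neq0$, converges on $D$. Using it to translate $z$ makes every $b_\ell$ constant.

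*Identification.* For $\gamma\in\Gamma$ and $\ell\in\Gamma_0$, the function $b_\gamma(w+h(\ell))-b_\gamma(w)$ is now constant, because $\Gamma_0$ is normal. By density, $b_\gamma$ is affine.

So $\Gamma$ acts on $\mathbb C^n$ by affine maps, and $\Gamma_0$ is a lattice of translations in $\mathbb R^\nu\times\mathbb C$. The characters on $V_{\mathbb C}$ are $a$ and $\bar a$. They lie in the same Galois orbit, so there is only one orbit.

Hence the linear parts generate a number field $K$ of degree $\nu+2$, with real embeddings $\sigma_j$ and one pair of complex embeddings $a,\bar a$. After a linear change of coordinates preserving $D\times\mathbb C$, the group $\Gamma_0$ is a lattice in the standard embedding of $K$. The quotient $\Gamma/\Gamma_0$ is a group of totally positive units, whose logarithms form a lattice in $\mathbb R^\nu$.

Choose an element of $\Gamma$ with linear part $u_0\neq1$. Move its fixed point in $\mathbb R^\nu\times\mathbb C$ to the origin. Taking commutators with this element shows that all translation parts lie in $(u_0-1)^{-1}\Gamma_0$.

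Thus $\Gamma$ has a subgroup of finite index of the form $U\ltimes N\mathcal O_K$, with $N$ a positive integer and $U$ an admissible group of units. After scaling by $N$, the corresponding cover is the Oeljeklaus–Toma manifold $X(K,U)$. This is case (2), and Theorem C is proved. ∎

## 7. Examples

**Example 7.1.** On an Oeljeklaus–Toma manifold covered by $\mathbb H^\nu\times\mathbb C$, put $\psi=-\sum\log y_j$. The form $d\psi$ is invariant, so $dd^c\psi$ is an exact transverse Kähler form. The Kähler form $dd^c(e^\psi+|z|^2)$ defines an LCK structure with basic Lee form $-d\psi$ [OT05].

*Proof of Corollary D.* Necessity is Theorem C. Conversely, a Vaisman manifold carries the form $\omega_0$. Suppose that $X$ is finitely covered by an Oeljeklaus–Toma manifold. Then it has a finite Galois cover with an exact transverse Kähler form $\eta$.

Any other such form $\eta'$ satisfies $\int\eta'\wedge\eta^\nu=0$, so it has the same kernel as $\eta$. Averaging $\eta$ over the deck group therefore gives an exact transverse Kähler form on $X$. ∎

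**Example 7.2.** The rank condition is needed. The blow-up of a Vaisman manifold at a point is LCK. The pull-back of $\omega_0$ is exact and semipositive, and it has rank $n-1$ off the exceptional divisor. This manifold contains rational curves, so it belongs to none of the three classes of Theorem C.

**Example 7.3.** The LCK condition is needed. On a Calabi–Eckmann manifold, the pull-back of a Kähler form from $\mathbb P^a\times\mathbb P^b$ is an exact transverse Kähler form. Proposition B applies, but the manifold is simply connected and belongs to none of the three classes.
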